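\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LK}{\mathcal{L}}
\newcommand{\GM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inte}{int}

\begin{document}

\begin{center}
\LARGE A Classification of Kinematic Formulae for\\ Heterogeneous Gaussian Related Fields
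\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Gaussian kinematic formula (GKF) writes the mean Euler characteristic of an excursion set of $F\circ y$ as a finite sum of products, with one factor depending on the parameter set and the other on the level. Panigrahi, Taylor and Vadlamani proved it, with ellipsoidal tubes, when the Gaussian components of $y$ are independent and induce proportional metrics. We determine all non-degenerate Gaussian fields that admit such a formula. In dimension at least two, a finite formula of any kind for one generic $F$ forces the marginal law to be constant, the gradient to be independent of the value, and the gradient covariance to be a tensor product $D\otimes g$. Conversely, these conditions give the ellipsoidal GKF for all Lipschitz--Killing curvatures and all sets of positive reach, without independence of the components. We also obtain two finite formulae outside this class. On product domains the coefficients come from tubes built on sums of ellipsoids. For independent components with arbitrary metrics, averaging the target over a group of rotations always gives a finite formula if and only if the group is transitive on the sphere.
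\end{abstract}

\section{Integral geometry and heterogeneous random fields}

Mean Euler characteristics of Gaussian excursion sets are useful largely because they split into a geometric part and a distributional part, which can be computed separately. This paper asks exactly when such a splitting exists. We first recall the known cases.

\subsection{Kinematic formulae}

For sufficiently regular compact sets $M_1,M_2\subset\R^n$, an integral over the rigid motions $T$ gives
$$\int\chi(M_1\cap TM_2)\,dT=\sum_{j=0}^n c_{n,j}\,\LK_j(M_1)\,\LK_{n-j}(M_2).$$
Here $\chi$ is the Euler characteristic and the $\LK_j$ are the Lipschitz--Killing curvatures (LKCs). The right side is a \emph{finite} sum of products, and this is the feature we take as the meaning of a kinematic formula. Finiteness reflects symmetry. It persists when the rotations are restricted to a compact group that is transitive on the sphere, by the finiteness theorem of \citet{Alesker00}.

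\subsection{The Gaussian kinematic formula}

Let $\gamma$ be the standard Gaussian measure on $\R^K$ and $\vp$ its density. For a positive definite matrix $D$ put $B_D=\{x:\ip{D^{-1}x}{x}\le1\}$. The Gaussian Minkowski functionals (GMFs) of $\K\subset\R^K$ are defined by the expansion, for small $\ep\ge0$,
\begin{equation}\label{eq:gmf}
\gamma(\K+\ep B_D)=\sum_{j\ge0}\frac{\ep^j}{j!}\,\GM_j^D(\K).
\end{equation}
Suppose that $y=(y_1,\dots,y_K)$ has i.i.d.\ centered, unit variance Gaussian components on an $n$-manifold, each inducing the metric $g=\E[dy_a\otimes dy_a]$. The GKF of \citet{Taylor06} and \citet{AT07} is the case $D=I$ of
\begin{equation}\label{eq:gkf}
\E\,\LK_m(M\cap y^{-1}\K)=\sum_{j=0}^{n-m}\binom{m+j}{j}\frac{\nu_{m+j}}{\nu_m\nu_j}\,(2\pi)^{-j/2}\,\LK_{m+j}(M)\,\GM_j^D(\K),
\end{equation}
where $\nu_j$ is the volume of the unit $j$-ball and the LKCs refer to $g$. The choice $\K=F^{-1}[u,\infty)$ gives the excursion sets of the Gaussian related field $F\circ y$. \citet{TA09} derived the GKF as a limit of spherical kinematic formulae. \citet{Fu24} carried this out for the canonical process on the sphere and sets of positive reach.

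\subsection{Heterogeneous building blocks}

\citet{PTV17} allowed independent components that induce the metrics $\lambda_1g,\dots,\lambda_Kg$, with constants $\lambda_a$. They proved \eqref{eq:gkf} with $D=\operatorname{diag}(\lambda_a)$, for $m=0$, a manifold $M$ and a smooth convex $\K$. The ellipsoidal tubes in \eqref{eq:gmf} are due to them, and theirs is the closest work to this one.

Other extensions concern particular functionals or targets. \citet{PS24} treat the LKCs of a scalar field in dimension three with respect to an unrelated metric. \citet{MS22} compute mean volumes and currents of general random zero sets. \citet{CX23} study joint excursions of two correlated fields. For $\chi^2$ and related statistics, \citet{TW08} reduce to a scalar field by adding a spherical parameter. We know of no earlier result that gives a necessary condition for a kinematic formula.

Our main theorem gives a necessary and sufficient one. A Gaussian field has a finite kinematic formula if and only if it is isotropic to first order for some metric, and the formula is then \eqref{eq:gkf}. Thus independence of the components is unnecessary, while the tensor product structure of the gradient covariance cannot be weakened. Two further theorems show what survives without that structure.

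\subsection{Outline of the paper}

The results are stated in Section \ref{sec:main}. Section \ref{sec:tubes} studies tubes around sums of ellipsoids. Section \ref{sec:KR} prepares a Kac--Rice formula for sets of positive reach, and Section \ref{sec:dec} derives the finite formulae from it. Necessity is proved in Section \ref{sec:nec}, and Section \ref{sec:app} gives an application.

\section{Kinematic formulae for heterogeneous Gaussian fields}\label{sec:main}

\subsection{Set up and assumptions}

Let $N$ be a connected smooth $n$-manifold and $y:N\to\R^K$ a Gaussian field. Throughout we assume:
\begin{enumerate}[label=\textbf{(\Alph*)},itemsep=2pt]
\item Regularity: the paths of $y$ are almost surely $C^2$.
\item Non-degeneracy: for every $t\in N$ and nonzero $X\in T_tN$, the vector $(y(t),Xy)$ has a density on $\R^{2K}$.
\end{enumerate}
Nothing is assumed about the mean, the variance or the dependence between components.

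We call $y$ \emph{standard} if, at each $t$, the value $y(t)$ has law $\gamma$ and is independent of $dy(t)$. Independent, centered, unit variance components form a standard field, whatever metrics they induce. We call $y$ \emph{separable} if an invertible affine change of coordinates in $\R^K$ makes it standard with
\begin{equation}\label{eq:sep}
\E[dy_a\otimes dy_b]=D_{ab}\,g
\end{equation}
for a constant positive definite $D$ and a Riemannian metric $g$. A metric is \emph{induced} if it equals $\E[df\otimes df]$ for a centered $C^2$ Gaussian field $f$. The metric in \eqref{eq:sep} is induced, and so is every smooth metric, by Nash's theorem.

The target $\K\subset\R^K$ is a closed set of reach at least $r$, for some $r>0$. The parameter set $M\subset N$ is compact and has positive reach locally in charts. This covers convex sets, compact $C^2$ domains and submanifolds, and manifolds with convex corners.

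We use the following facts \citep{Federer59,RZ19}. Let $\Nor\K$ be the set of pairs $(x,v)$ with $x\in\K$ and $v$ in the normal cone at $x$, including $v=0$. Let $\nor\K$ be the part where $v=\eta$ is a unit vector. Then
\begin{equation}\label{eq:mono}
\ip{v-v'}{x-x'}\ge-\frac{|v|+|v'|}{2r}\,|x-x'|^2\qquad\text{for }(x,v),(x',v')\in\Nor\K .
\end{equation}
The set $\Nor\K$ is a Lipschitz $K$-manifold, with local charts $x+\delta v$ for small $\delta>0$, and these charts orient it. The measure of $\nor\K\cap\{|x|\le R\}$ grows polynomially in $R$. Tangent vectors $(\dot x,\dot v)$ to $\Nor\K$ satisfy
\begin{equation}\label{eq:tan}
\ip{v}{\dot x}=0,\qquad \ip{\dot v}{\dot x}\ge-|v|\,|\dot x|^2/r .
\end{equation}
The same holds in charts for $\Nor M\subset T^*N$. We orient $N$ only locally, since reversing the orientation changes the sign of both the forms and the cycles below. We write $\kappa_k$ for the curvature measure on $\nor\K$ that, for a smooth boundary, is surface measure times the $k$th elementary symmetric function of the principal curvatures.

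Finally, let $\FF$ be the set of concave $C^2$ functions $F$ on $\R^K$ that tend to $-\infty$ at infinity. Give it the topology of locally uniform convergence of derivatives up to order two. It is open in the closed cone of concave functions, so it is a Baire space. For $u<\max F$, the set $\K_u=F^{-1}[u,\infty)$ is a convex body with $C^2$ boundary.

\subsection{Main results}

\begin{thm}[Classification]\label{thm:main}
There is a dense $G_\delta$ set $\FF_0\subset\FF$, depending only on $K$, with the following property. Let $n\ge2$, let $y$ satisfy (A) and (B), and let $F\in\FF_0$. Then the following are equivalent.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item There are finitely many real functions $\mu_i,\rho_i$ such that
$$\E\,\chi\big(M\cap\{F\circ y\ge u\}\big)=\sum_i\mu_i(M)\,\rho_i(u)$$
for all compact domains $M\subset N$ with smooth boundary and all $u<\max F$.
\item For some Riemannian metric on $N$, the law of $(y(t),Xy)$ is the same for all $t$ and all unit vectors $X\in T_tN$.
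\item The field $y$ is separable.
\item After an affine change of coordinates in $\R^K$, there are a matrix $D$ and an induced metric $g$ such that \eqref{eq:gkf} holds for $0\le m\le n$ and all $M$ and $\K$ of positive reach.
\end{enumerate}
In (iv) one may take the coordinates, the matrix and the metric of \eqref{eq:sep}.
\end{thm}

\begin{proof}
Section \ref{sec:prod} shows that (iii) implies (iv). Clearly (iv) implies (i), and (iii) implies (ii). Section \ref{sec:nec} attaches to $y$ two families of functions, $a_t$ and $L_X$. Under (ii), each family spans a line. Under (i), each spans a finite-dimensional space, by Lemmas \ref{lem:generic} and \ref{lem:span}. In either case Proposition \ref{prop:rigid} gives (iii).
\end{proof}

No regularity is required of the $\mu_i$ and $\rho_i$. So if finitely many terms suffice for one generic $F$, then $n+1$ terms suffice for every target. The implication from (iii) to (iv) contains the theorem of \citet{PTV17}.

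A field that is not separable can still have a finite formula on product domains.

\begin{thm}[Mixed tubes]\label{thm:prod}
Let $N=N_1\times\dots\times N_q$ and $M=M_1\times\dots\times M_q$. Let $y$ be standard with
$\E[dy_a\otimes dy_b]=\sum_l(D_l)_{ab}\,g_l$, where $g_l$ is a metric on $N_l$ and $D_l$ is positive definite. Then
$$\E\,\chi(M\cap y^{-1}\K)=\sum_{j_1,\dots,j_q}\ \prod_{l=1}^q\frac{\LK_{j_l}(M_l)}{(2\pi)^{j_l/2}}\ \cdot\
\partial_{\ep_1}^{j_1}\cdots\partial_{\ep_q}^{j_q}\Big|_{\ep=0+}\gamma\Big(\K+\sum_l\ep_lB_{D_l}\Big),$$
where $0\le j_l\le\dim N_l$ and the LKCs of $M_l$ refer to $g_l$.
\end{thm}

For arbitrary metrics, finiteness is restored by averaging, as in classical integral geometry.

\begin{thm}[Averaging over rotations]\label{thm:rot}
Let $K\ge2$ and let $\Gamma\subset O(K)$ be a closed subgroup with Haar probability measure $dR$.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
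\item Suppose that $\Gamma$ is transitive on $S^{K-1}$. There are finitely many functionals $\rho_i$, depending only on $n$, $K$ and $\Gamma$, such that for every standard $y$, every induced metric and every $m$,
\begin{equation}\label{eq:rot}
\int_\Gamma\E\,\LK_m\big(M\cap y^{-1}(R\K)\big)\,dR=\LK_m(M)\,\gamma(\K)+\sum_i\mu_i(M)\,\rho_i(\K).
\end{equation}
The $\mu_i$ depend on $y$, the metric and $m$, but not on $\K$.
\item For $\Gamma=O(K)$, only the following functionals are needed:
$$\int_{\nor\K}\ip{x}{\eta}^i\,|x|^{2j}\,\vp(x)\,d\kappa_k,\qquad i+2j+k\le n-m-1 .$$
\item Suppose that $\Gamma$ is not transitive. There is a stationary standard field on $\R^K$, with independent components, for which the left side of \eqref{eq:rot} with $m=0$ is not a finite sum of products.
\end{enumerate}
\end{thm}

\begin{remark}
Some genericity is needed in Theorem \ref{thm:main}. By Theorem \ref{thm:rot}, the function $F(x)=-|x|^2$ satisfies (i) for every standard field. The case $n=1$ is settled in Remark \ref{rem:n1}.
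\end{remark}

\section{Gaussian volumes of mixed ellipsoidal tubes}\label{sec:tubes}

Fix positive definite matrices $D_1,\dots,D_q$. We parametrize the tube around $\K$ by the whole of $\Nor\K$. Put
$$h_l(v)=\sqrt{1+\ip{D_lv}{v}},\qquad \tau_\ep(x,v)=x+\sum_l\ep_l\nabla h_l(v),\qquad B_\ep=\sum_l\ep_lB_{D_l},$$
and
\begin{equation}\label{eq:V}
V(\ep,z)=\int_{\Nor\K}\exp\Big(z\sum_l\ep_l/h_l\Big)\,\tau_\ep^*(\vp\,dx).
\end{equation}
Write $v=\eta\tan\phi$. Then $\nabla h_l$ and $1/h_l$ are smooth functions of $(\phi,\eta)\in[0,\pi/2]\times S^{K-1}$. Since $\nor\K$ has polynomial growth, $V$ is entire and may be differentiated under the integral.

\begin{lemma}\label{lem:param}
For small positive $\ep_1,\dots,\ep_q$, the map $\tau_\ep$ is a bijection from $\Nor\K$ onto $\K+\inte B_\ep$, with positive Jacobian almost everywhere.
\end{lemma}

\begin{proof}
\emph{Injectivity.} Let $w=(1,D_l^{1/2}v)$, $w'=(1,D_l^{1/2}v')$ and $\Delta_l=\nabla h_l(v)-\nabla h_l(v')$. For a constant $c>0$,
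$$\ip{\Delta_l}{v-v'}=\frac{|w|+|w'|}2\,\Big|\frac w{|w|}-\frac{w'}{|w'|}\Big|^2\ge c\,(|v|+|v'|)\,|\Delta_l|^2 .$$
If $\tau_\ep(x,v)=\tau_\ep(x',v')$ with $v\ne v'$, then $x-x'=-\sum\ep_l\Delta_l$ and every $\Delta_l$ is nonzero. By \eqref{eq:mono} and Cauchy--Schwarz,
$$c\sum\ep_l|\Delta_l|^2\le\frac{|x-x'|^2}{2r}\le\frac{\sum\ep_l}{2r}\sum\ep_l|\Delta_l|^2 .$$
This is impossible when $\sum\ep_l<2rc$.

\emph{Image.} Let $h=\sum\ep_lh_l$. It exceeds the support function of $B_\ep$ by a positive amount that tends to zero at infinity. Its Legendre transform $h^*$ is therefore zero on $\partial B_\ep$ and negative in $\inte B_\ep$. Also, $\nabla h$ is a diffeomorphism onto $\inte B_\ep$ with inverse $\nabla h^*$. Given $x_0\in\K+\inte B_\ep$, minimize $h^*(x_0-x)$ over $x\in\K\cap(x_0-B_\ep)$. The minimum is negative, so $x_0-x\in\inte B_\ep$. The first order condition says that $v=\nabla h^*(x_0-x)$ is normal to $\K$ at $x$. Then $\tau_\ep(x,v)=x_0$.

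\emph{Jacobian.} The differential is $\dot x+Q\dot v$ with $Q=\nabla^2h(v)$. Since $\nabla^2h_l\le D_l/h_l$, for small $\ep$ we have $Q>0$ and $|v|Q<rI$. By \eqref{eq:tan}, the map $\dot x+Q\dot v$ is injective for every symmetric $Q$ with these two properties. Such $Q$ form a convex set containing $\delta I$ for small $\delta$, so the determinant is positive.
\end{proof}

\begin{thm}\label{thm:tube}
For small positive $\ep$ we have $V(\ep,0)=\gamma(\K+B_\ep)$. If $q=1$ and $D_1=D$, then
\begin{equation}\label{eq:Vseries}
V(\ep,z)=\sum_{m,j\ge0}\frac{\nu_{m+j}}{\nu_m\nu_j}\,\frac{z^m\ep^{m+j}}{m!\,j!}\,\GM_j^D(\K).
\end{equation}
\end{thm}

\begin{proof}
The lemma gives $V(\ep,0)=\gamma(\K+\inte B_\ep)$. Since $B_\ep\subset\inte B_{s\ep}$ for $s>1$ and $V$ is continuous, the first claim follows. In particular, \eqref{eq:gmf} holds.

For $q=1$ put $\varrho=\ep|D^{1/2}v|/h_1(v)$. Then $\ep/h_1=\sqrt{\ep^2-\varrho^2}$, and $\tau_\ep=x+\varrho\,Dv/|D^{1/2}v|$ for $v\neq0$. Normal cones are invariant under scaling. So for $0<s\le\ep$, the image of $\{\varrho<s\}$ is the whole image of $\tau_s$, which has measure $V(s,0)$. Hence
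$$V(\ep,z)=e^{z\ep}\GM_0^D(\K)+\sum_{j\ge1}\GM_j^D(\K)\int_0^\ep e^{z\sqrt{\ep^2-s^2}}\frac{s^{j-1}}{(j-1)!}\,ds .$$
Expand in $z$ and use $\int_0^1(1-s^2)^{m/2}js^{j-1}ds=\nu_{m+j}/(\nu_m\nu_j)$.
\end{proof}

\section{Expected curvatures}\label{sec:KR}

This section adapts known tools to sets of positive reach. The computation with Gaussian double forms follows \citet{AT07}. The description of a connection and its curvature by covariances appears there and in \citet{Nic16}.

A double form is a sum of terms $\alpha\otimes\mathbf e$, where $\alpha$ is a differential form and $\mathbf e$ belongs to the exterior algebra on an orthonormal frame $e_1,\dots,e_d$. Products are taken factor by factor. Terms whose two degrees are equal commute with one another. We write $\Tr$ for the coefficient of $e_1\wedge\dots\wedge e_d$. Thus $\Tr\exp\sum\alpha_i\otimes e_i=\alpha_1\wedge\dots\wedge\alpha_d$ for one-forms $\alpha_i$.

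Let $G$ be a metric on a $d$-manifold, with Levi-Civita forms $\omega_{ij}$ and curvature $\Omega_{ij}=d\omega_{ij}+\sum_k\omega_{ik}\wedge\omega_{kj}$. Let $b$ be a symmetric two-tensor. On the cotangent bundle put $p_i=\xi(e_i)$ and
$$\nabla p=\sum_i\Big(dp_i+\sum_j\omega_{ij}p_j\Big)\otimes e_i,\quad
\mathbf\Omega=\frac12\sum_{i,j}\Omega_{ij}\otimes e_i\wedge e_j,\quad
\mathbf b=\sum_ib(e_i,\cdot)\otimes e_i,$$
$$U_{G,b}=(2\pi)^{-d/2}e^{-|p|^2/2}\,\Tr\exp(\nabla p+\mathbf\Omega+\mathbf b).$$
For $b=0$ this is the Thom form of \citet{MQ86}. Below, $\phi_Z$ is the density of a Gaussian vector $Z$, and conditional expectations are defined by Gaussian regression.

\begin{lemma}\label{lem:MQ}
Let $G$ be induced by a centered $C^2$ Gaussian field $Y$. In coordinates $(t,\xi)$ on the cotangent bundle,
$$U_{G,b}=\phi_{dY(t)}(\xi)\;\E\Big[\bigwedge_i\Big(d\xi_i-d\,\partial_iY+\sum_jb_{ij}\,dt_j\Big)\,\Big|\,dY(t)=\xi\Big].$$
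\end{lemma}

\begin{proof}
The right side is unchanged if components are taken in any positively oriented $C^1$ frame, because the determinants in the density and in the wedge product cancel. Use the frame $e_i$, so that the $\zeta_i=e_iY$ are independent standard normal variables at each point. The tensor $\E[\nabla^2Y\otimes dY]$ is symmetric in its first two arguments. It is skew in its last two, because $\nabla G=0$. So it vanishes, and $\nabla\zeta$ is independent of $\zeta$. This gives
\begin{equation}\label{eq:conn}
\omega_{ij}=\E[\zeta_i\,d\zeta_j],\qquad d\omega_{ij}=\E[d\zeta_i\wedge d\zeta_j],\qquad\Omega_{ij}=\E[\nabla\zeta_i\wedge\nabla\zeta_j].
\end{equation}
The middle identity holds in the sense of distributions, so the curvature is continuous even if $G$ is only $C^1$. Given $\zeta=p$ we have $d(p-\zeta)=\nabla p-\nabla\zeta$. Finally, $\E\exp(-\nabla\zeta)=\exp\big(\tfrac12\E(\nabla\zeta)^2\big)=\exp\mathbf\Omega$.
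\end{proof}

The LKCs for a metric $g$ on $N$ have the generating function
\begin{equation}\label{eq:wills}
\W(M,z):=\sum_j(2\pi)^{-j/2}\LK_j(M)\,z^j=\int_{\Nor M}U_{g,zg}.
\end{equation}
To see this for smooth $g$, embed $N$ isometrically in a Euclidean space and take $Y(t)=\ip{\zeta}{t}$ with $\zeta$ standard Gaussian. By Lemma \ref{lem:MQ}, the right side is the integral of $\phi_\zeta(\xi)\bigwedge_id(\xi_i+zt_i)$ over the Euclidean normal bundle of $M$. Steiner's formula evaluates this as the left side. For a general induced metric we take \eqref{eq:wills} as the definition. The Gauss--Bonnet identity $\LK_0=\chi$ \citep[Theorem 5.19]{Federer59} persists, by mollifying the inducing field in Lemma \ref{lem:MQ}.

Now put $\Lambda=\Nor M\times\Nor\K$, with points $(t,\xi,x,v)$. For a $C^2$ map $y$ let
$$A=M\cap y^{-1}\K,\quad y^*v=\sum_av_a\,dy_a(t),\quad\Sigma=\Lambda\cap\{x=y(t)\},\quad\pi(t,\xi,x,v)=(t,\xi+y^*v).$$

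\begin{lemma}\label{lem:det}
Suppose that
\begin{enumerate}[label=(\arabic*),itemsep=1pt]
\item no point of $\Sigma$ has $v\ne0$ and $\xi+y^*v=0$;
\item $\Sigma$ is countably $n$-rectifiable, and at $\HH^n$-almost every point of $\Sigma$ the manifold $\Lambda$ has a tangent space on which $d(x-y)$ is onto, with kernel tangent to $\Sigma$.
\end{enumerate}
Orient $\Sigma$ so that its volume form, wedged with $\bigwedge_ad(x_a-y_a)$, is positive on $\Lambda$. Then $A$ has positive reach, and $\int_{\Nor A}\alpha=\int_\Sigma\pi^*\alpha$ for every continuous $n$-form $\alpha$ for which the right side converges absolutely.
\end{lemma}

\begin{proof}
If two sets of positive reach have no opposite nonzero normals at their common points, then their intersection has locally positive reach and its normal cones are the sums of theirs \citep[Theorem 4.10]{Federer59}. By (1), this applies to $M\times\K$ and the graph of $y$. So $A$ has positive reach and $\pi(\Sigma)=\Nor A$.

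The fibers of $\pi|_\Sigma$ are convex. Almost all of them are countable, by the area formula, and hence are single points. It remains to show that $\pi|_\Sigma$ preserves orientation wherever its differential is invertible.

Work in a chart, at a fixed point, and put $J=dy$ and $H=\sum_av_a\partial^2y_a$. On the tangent space of $\Lambda$ consider
$$T_{s,\delta}=\big(\lambda\dot t+\dot\xi+sH\dot t+sJ^{\top}\dot v,\ \ \dot x+\delta\dot v-sJ\dot t\,\big),\qquad0\le s\le1 .$$
We must show that $\det T_{1,0}\ge0$ for large $\lambda$. Suppose that $T_{s,\delta}$ kills a vector, and pair the equation with $(\dot t,\dot v)$. The terms in $J$ cancel. By \eqref{eq:tan} and $\dot x=sJ\dot t-\delta\dot v$, there is a constant $c$ with
$$0\ge\big(\lambda-c-|H|-2c|J|^2\big)|\dot t|^2+(\delta-2c\delta^2)|\dot v|^2 .$$
So for large $\lambda$, the map $T_{s,\delta}$ is injective for all $s$ and all small $\delta>0$. By the definition of the orientation, $\det T_{0,\delta}>0$. Hence $\det T_{1,\delta}>0$, and we let $\delta\to0$.
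\end{proof}

\begin{prop}\label{prop:KR}
Let $y$ satisfy (A) and (B), and let $g$ be induced by a field $f$ independent of $y$. Put $Z=(\xi+y^*v-df,\ x-y(t))$ and
$$\beta=\phi_Z(0)\;\E\Big[\bigwedge_{i\le n}\Big(dZ_i+z\sum_jg_{ij}\,dt_j\Big)\wedge\bigwedge_{a\le K}dZ_{n+a}\,\Big|\,Z=0\Big].$$
Then $A$ almost surely has positive reach, its LKCs are integrable, and $\E\,\W(A,z)=\int_\Lambda\beta$.
\end{prop}

\begin{proof}
\emph{Convergence.} Put $v_0=(1+|v|^2)^{-1/2}$, $v'=v_0v$ and $\xi'=v_0\xi$. Multiplying $z$ and the first block of $Z$ by $v_0$ leaves $\beta$ unchanged. It replaces $Z$ by $(\xi'+y^*v'-v_0\,df,\ x-y)$. This vector is non-degenerate for all $(v_0,v')$ in the closed upper hemisphere: for $v_0>0$ because of $f$, and for $v_0=0$ by (B). So in the new variables $\beta$ is continuous up to $v_0=0$, and locally uniformly in $t$,
\begin{equation}\label{eq:decay}
|\beta|\le C\exp\big(-c|\xi'|^2-c|x|^2\big).
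\end{equation}
The bound also holds with the norm inside the expectation. In these variables $\Lambda$ is the product of $\Nor M$ with a set of polynomial volume growth in $x$. Thus the integrals below converge absolutely.

\emph{Condition (1).} The $C^1$ field $(\xi+y^*\eta,\ x-y)$ has a locally bounded density on $\R^{n+K}$, by (B). The set $\Nor M\times\nor\K$ is $\HH^{n+K}$-null. Cover a compact part of it by balls with radii $r_i$ and $\sum r_i^{n+K}$ arbitrarily small. The probability that the field has Lipschitz constant at most $L$ and a zero in the $i$th ball is $O((Lr_i)^{n+K})$. So almost surely there is no zero.

\emph{Condition (2) and the formula.} By a partition of unity we may work near one point $t_0$. Regress $y$ on $y(t_0)$ to write $y(t)=C(t)\zeta+\tilde y(t)$. Here $\zeta$ has law $\gamma$ and is independent of $\tilde y$, and $\det C>0$ near $t_0$. Given $\tilde y$, the set $\Sigma$ is the fiber over $\zeta$ of the locally Lipschitz map $\Psi=C(t)^{-1}(x-\tilde y(t))$ on $\Lambda$. On this fiber, $d\Psi=C^{-1}d(x-y)$.

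The coarea formula \citep[3.2.22]{Federer69} gives (2) for almost every $\zeta$. It also turns the integral over $\zeta$ and $\Sigma$ into an integral over $\Lambda$. Averaging over $\tilde y$ and using Lemma \ref{lem:det}, we get
$$\E\,\W(A,z)=\int_\Lambda\phi_{y(t)}(x)\;\E\Big[\pi^*U_{g,zg}\wedge\bigwedge_ad(x_a-y_a)\,\Big|\,y(t)=x\Big].$$
Insert Lemma \ref{lem:MQ} for $f$. The two conditionings combine into $Z=0$, and the integrand becomes $\beta$.
\end{proof}

\begin{corollary}\label{cor:cont}
For fixed $\K$, the map $M\mapsto\E\,\chi(M\cap y^{-1}\K)$ is continuous in the Hausdorff metric on the compact convex subsets of a chart.
\end{corollary}

\begin{proof}
Integrate out $(x,v_0,v')$ with $z=0$. By \eqref{eq:decay}, what remains is the integral over $\Nor M$ of a fixed continuous form with Gaussian decay. If $P$ is the nearest point map of $M$, then $w\mapsto(Pw,w-Pw)$ parametrizes $\Nor M$. Under Hausdorff convergence these uniformly Lipschitz maps converge locally uniformly, so their minors converge weakly.
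\end{proof}

\section{Decoupling}\label{sec:dec}

Let $y$ be standard. The scalar field $Y(t,v)=f(t)-\ip{v}{y(t)}$ induces on $N\times\R^K$ the metric
$$G=g+g_v+|dv|^2,\qquad g_v=\E[y^*v\otimes y^*v].$$
With $-v$ as the coordinate on $\R^K$ we have $Z=(\xi,x)-dY$. So $\beta=U_{G,zg}$, by Lemma \ref{lem:MQ}.

Take a frame $e_1,\dots,e_n$ tangent to $N$ and orthonormal for $g+g_v$, and complete it by $\bar e_a=-\partial/\partial v_a$. The covector has components $p_i=\xi(e_i)$ and $x_a$. By \eqref{eq:conn},
$$\omega_{\bar a\bar b}=\E[y_a\,dy_b]=0,\qquad\omega_{i\bar a}=-S_{ia},\qquad S_{ia}=\E\big[\ip{v}{e_iy}\,dy_a\big].$$
Write $\nabla^\circ$ and $\mathbf\Omega^\circ$ for the covariant derivative and curvature formed from the block $(\omega_{ij})_{i,j\le n}$ alone. Put $\mathbf S_a=\sum_iS_{ia}\otimes e_i$. Splitting $\nabla p+\mathbf\Omega$ into blocks gives
$\beta=(2\pi)^{-n/2}e^{-|p|^2/2}\vp(x)\Tr\exp\mathcal E$, where now $p=(p_1,\dots,p_n)$ and
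\begin{equation}\label{eq:block}
\begin{split}
\mathcal E={}&\nabla^\circ p+\mathbf\Omega^\circ+z\sum_ig(e_i,\cdot)\otimes e_i-\sum_a\big(x_a\mathbf S_a+\tfrac12\mathbf S_a^2\big)+\sum_adx_a\otimes\bar e_a\\
&-\sum_{i,a}\nabla^\circ S_{ia}\otimes e_i\wedge\bar e_a+\sum_{i,a}p_iS_{ia}\otimes\bar e_a-\frac12\sum_{i,a,b}S_{ia}\wedge S_{ib}\otimes\bar e_a\wedge\bar e_b .
\end{split}
\end{equation}

\subsection{Separable fields and products}\label{sec:prod}

\begin{proof}[Proof of Theorem \ref{thm:prod} and of (iii)$\Rightarrow$(iv)]
Each $g_l$ is induced by a multiple of $y_1$ restricted to a slice, so $g=\sum g_l$ is induced. With this choice, $G=\sum_lh_l(v)^2g_l+|dv|^2$ is a warped product. Let $\vartheta_i$ be a $g$-orthonormal coframe adapted to the factors, and let $l$ denote the factor containing the index $i$. The structure equations for the coframe $(h_l\vartheta_i,-dv_a)$ show that the $\omega_{ij}$ are the Levi-Civita forms of $g$, and that
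$$S_{ia}=\partial_ah_l\,\vartheta_i,\qquad\nabla^\circ S_{ia}=d(\partial_ah_l)\wedge\vartheta_i .$$
The last sum in \eqref{eq:block} vanishes, since $\vartheta_i\wedge\vartheta_i=0$. The sum before it vanishes on $\Lambda$, by the first identity of \eqref{eq:tan} for each $M_l$.

Let $\mathbf g_l$ be the sum of $\vartheta_i\otimes e_i$ over the $l$th factor. Then $\mathbf S_a=\sum_l\mathbf g_l\,\partial_ah_l$, and
$$-\frac{|x|^2}2+\mathcal E=\nabla^\circ p+\mathbf\Omega^\circ+\Big[-\frac{|\tau_\ep|^2}2+\sum_ad\tau_{\ep,a}\otimes\bar e_a+z\sum_l\frac{\ep_l}{h_l}\Big]_{\ep_l=\mathbf g_l}.$$
The bracket is the exponent of the tube integrand in \eqref{eq:V}, with the radii replaced by the commuting nilpotent elements $\mathbf g_l$. Expand its exponential by Taylor's formula in $\ep$.

The substitution that divides the $l$th block of $\xi$ by $h_l(v)$ maps $\Lambda$ onto itself and preserves orientation. After it, $p$ no longer depends on $v$, and each term of the expansion is a product of forms on the $\Nor M_l$ and on $\Nor\K$. By \eqref{eq:wills}, the factor containing $\mathbf g_l^{j}/j!$ integrates to $(2\pi)^{-j/2}\LK_j(M_l)$. Therefore
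$$\E\,\W(A,z)=\sum_{j_1,\dots,j_q}\ \prod_l\frac{\LK_{j_l}(M_l)}{(2\pi)^{j_l/2}}\ \cdot\ \partial_{\ep_1}^{j_1}\cdots\partial_{\ep_q}^{j_q}V(0,z).$$
For $z=0$ this is Theorem \ref{thm:prod}, by Theorem \ref{thm:tube}. For $q=1$, insert \eqref{eq:Vseries} and compare coefficients of $z^m$ to obtain \eqref{eq:gkf}.
\end{proof}

\subsection{Arbitrary metrics}

\begin{proof}[Proof of Theorem \ref{thm:rot}(a)]
On the part of $\Lambda$ where $v=0$, the forms $S_{ia}$ and $\nabla^\circ S_{ia}$ vanish almost everywhere. This part contributes $\W(M,z)\gamma(\K)$. On the rest, use polar coordinates $v=|v|\eta$, and integrate over $|v|$ and $\Nor M$. We obtain
$$\E\,\LK_m(A)=\LK_m(M)\gamma(\K)+\int_{\nor\K}\vp\,\psi_M .$$
Here $\psi_M$ is a $(K-1)$-form on $\R^K\times S^{K-1}$ that does not depend on $\K$. By \eqref{eq:block} and \eqref{eq:decay}, it is a finite sum of terms $c(\eta)\,x^\alpha\,dx_I\wedge d\eta_J$ with $c$ continuous. We claim that
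\begin{equation}\label{eq:weight}
|\alpha|+|J|\le n-m-1 .
\end{equation}
Indeed, $K-|I|=|J|+1$ of the factors $\bar e_a$ must come from the second line of \eqref{eq:block}, and each of them brings a factor $dt$. So does each power of $x$ and each power of $z$. There are at most $n$ such factors.

Averaging over $R\K$ replaces $\psi_M$ by $\bar\psi_M=\int_\Gamma(\det R)\,R^*\psi_M\,dR$. This form still obeys \eqref{eq:weight}, and $R^*\bar\psi_M=(\det R)\bar\psi_M$ for $R\in\Gamma$. By transitivity, such a form is determined by its values over one point $\eta_0$, and these are polynomials in $x$ of degree less than $n$. So these forms lie in a finite-dimensional space that depends only on $n$, $K$ and $\Gamma$. Expanding $\bar\psi_M$ in a basis gives \eqref{eq:rot}.
\end{proof}

The functionals in part (b) are Gaussian analogues of the rotation invariant valuations of \citet{Alesker99}.

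\begin{proof}[Proof of Theorem \ref{thm:rot}(b)]
Almost every tangent space of $\nor\K$ has an oriented orthonormal basis $(c_ib_i,s_ib_i)$, where $c_i,s_i$ are scalars and $\eta,b_1,\dots,b_{K-1}$ is an oriented orthonormal basis of $\R^K$ \citep{RZ19}. Put $a=\ip x\eta$, $s=|x|^2$ and $w_J=\prod_{i\in J}s_i\prod_{i\notin J}c_i$. Identifying forms and measures with their densities, we have $\kappa_k=\sum_{|J|=k}w_J$. Define also
$$\kappa_k'=\sum_{|J|=k}w_J\sum_{i\in J}\ip x{b_i}^2 .$$

By Hodge duality, the part of $\bar\psi_M$ with $k$ factors $d\eta$ has density $\sum_{|J|=k}w_J\ip{T_kb_J}{b_J}$, where $b_J=\bigwedge_{i\in J}b_i$. Here $T_k(x,\eta)$ is an $O(K)$-equivariant endomorphism of $\bigwedge^k\eta^\perp$, polynomial in $x$. Let $x'=x-a\eta$. By the first fundamental theorem of invariant theory for $O(K-1)$, $T_k$ is a combination of the identity and of $x'\wedge\iota_{x'}$, with coefficients polynomial in $a$ and $s$. Hence $\bar\psi_M$ is a combination of the $\kappa_k$ and $\kappa_k'$ with such coefficients. Give $a,s,\kappa_k,\kappa_k'$ the weights $1,2,k,k+2$. By \eqref{eq:weight}, all terms have weight at most $n-m-1$.

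To remove the $\kappa_k'$, let $\sigma_k$ be the coefficient of $\delta^k$ in the $(K-2)$-form
$$\det(\eta,\ x,\ dx+\delta\,d\eta,\ \dots,\ dx+\delta\,d\eta)/(K-2)!\,.$$
Evaluation on the basis above gives
$$\ip x{dx}\wedge\sigma_k=(s-a^2)\kappa_k-\kappa_k',\qquad da\wedge\sigma_k=\kappa'_{k+1},\qquad d\sigma_k=(K-1-k)\kappa_k-(k+1)a\kappa_{k+1}.$$
Let $P(a,s)$ be a polynomial, and apply Stokes' theorem to $\vp P\sigma_k$ on the cycle $\nor\K$. It expresses $\int\vp\,(P-2\partial_sP)\,\kappa_k'$ through $\int\vp\,\partial_aP\,\kappa_{k+1}'$ and terms in $\kappa_k$ and $\kappa_{k+1}$, none of larger weight. The map $P\mapsto P-2\partial_sP$ is a bijection of polynomials that preserves both the weight and the degree in $a$. Induction on that degree removes every $\kappa_k'$.
\end{proof}

\section{Necessity}\label{sec:nec}

The obstruction to a finite formula is already visible on points and short segments. For a non-degenerate Gaussian vector $(y,y')$ in $\R^{2K}$ with law $\theta$, define
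$$a_\theta(x)=\phi_y(x),\qquad L_\theta(x,v)=\phi_y(x)\,\E\big[\,|\ip v{y'}|\ \big|\ y=x\big].$$
The function $L_\theta$ is even in $v$. For $v\ne0$ it is entire in $x$, because $\Phi(s)=\E|s+\zeta|$, with $\zeta$ standard normal, satisfies $\Phi''(s)=\sqrt{2/\pi}\,e^{-s^2/2}$.

When $\theta$ is the law of $(y(t),Xy)$ we write $a_t$ and $L_X$. Let $c:[0,\delta]\to N$ be a smooth embedded arc and $\K$ a convex body with $C^2$ boundary. Twice the Euler characteristic of $c[0,\delta]\cap y^{-1}\K$ counts the endpoints mapped into $\K$ and the crossings of $\partial\K$. Apply Rice's formula \citep[Theorem 6.2 and Proposition 6.5]{AW09} to $y(c(s))-x$ on $[0,\delta]\times\partial\K$. It gives
\begin{equation}\label{eq:rice}
2\,\E\,\chi\big(c[0,\delta]\cap y^{-1}\K\big)=\int_\K(a_{c(0)}+a_{c(\delta)})+\int_0^\delta\!\int_{\partial\K}L_{\dot c(s)}(x,\eta_x)\,d\HH^{K-1}(x)\,ds .
\end{equation}
We abbreviate the inner integral to $\int_{\partial\K}L$. It extends continuously to all compact convex sets, by the weak continuity of support measures \citep[Theorem 4.2.1]{Schneider14}. For a flat $(K-1)$-disc with normal $\eta$, it is twice the integral of $L(\cdot,\eta)$ over the disc.

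Let $\FF_0$ be the set of $F\in\FF$ for which both linear maps
$$a\mapsto\Big(\int_{\K_u}a\Big)_{u<\max F},\qquad L\mapsto\Big(\int_{\partial\K_u}L\Big)_{u<\max F}$$
are injective, on the linear spans of all the $a_\theta$ and of all the $L_\theta$ respectively.

\begin{lemma}\label{lem:generic}
$\FF_0$ is a dense $G_\delta$ subset of $\FF$.
\end{lemma}

\begin{proof}
We treat $L$; the argument for $a$ is the same. For each $k$, the parameters $(c_i,\theta_i)_{i\le k}$ with $\sum c_iL_{\theta_i}\ne0$ form an open subset of a finite-dimensional manifold, hence a countable union of compact sets. Fix one such compact set. The functions $F$ for which some parameter in it gives zero at every level form a closed set, since $\K_u$ depends continuously on $F$. So $\FF_0$ is a $G_\delta$.

For density, choose smooth convex bodies $C_1,C_2,\dots$ with the origin in their interiors, dense among all convex bodies containing the origin. Let $\|\cdot\|_k$ be the gauge of $C_k$. Fix $F\in\FF$ and a ball centered at the origin. Choose a smooth, concave, nonincreasing $\psi$, constant near zero, such that $F_1=\psi(\|\cdot\|_1)$ exceeds $F+1$ on the ball and is below $F-1$ near infinity. Let $\sigma$ be smooth and convex with $\sigma(s)=|s|$ for $|s|\ge1$. The smoothed minimum
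$$\tfrac12\big(F+F_1-\sigma(F-F_1)\big)$$
belongs to $\FF$, is at most $F$, and equals $F$ on the ball. Its excursion sets include $sC_1$ for all large $s$.

Repeat this with $C_2$ and a larger ball that contains an interval of these dilates, and continue with radii tending to infinity. The limit lies in $\FF$ and equals $F$ on the first ball. For every $k$, its excursion sets include $sC_k$ for all $s$ in some interval.

Suppose that a combination $L$ integrates to zero on all these boundaries. The function $s\mapsto\int_{\partial(sC_k)}L$ is real analytic, so it vanishes at $s=1$. By continuity, $\int_{\partial C}L=0$ for every convex body $C$ containing the origin. By analyticity under translations, this holds for all convex bodies. Passing to small flat discs gives $L=0$. So the limit function lies in $\FF_0$.
\end{proof}

\begin{lemma}\label{lem:span}
If (i) holds for some $F\in\FF_0$, then the families $\{a_t\}$ and $\{L_X\}$ span finite-dimensional spaces.
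\end{lemma}

\begin{proof}
Let $\mathcal V$ be the span of the functions $\rho_i(u)$. It is finite-dimensional, so it is closed under pointwise limits. By Corollary \ref{cor:cont}, it contains $u\mapsto\E\,\chi(M\cap y^{-1}\K_u)$ also when $M$ is a point or a segment in a chart. Points give $\int_{\K_u}a_t\in\mathcal V$. Subtract these terms from \eqref{eq:rice}, divide by $\delta$, and let $\delta\to0$. This gives $\int_{\partial\K_u}L_X\in\mathcal V$. The injectivity that defines $\FF_0$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:rigid}
If $n\ge2$ and the families $\{a_t\}$ and $\{L_X\}$ span finite-dimensional spaces, then $y$ is separable.
\end{prop}

\begin{proof}
\emph{Step 1: the marginal law is constant.} Distinct Gaussian densities are linearly independent, because they have different orders of decay along a generic ray. So the continuous map $t\mapsto a_t$ takes finitely many values, and is constant on the connected manifold $N$. After an affine change, $a_t=\vp$. Then $\E[Xy\mid y(t)=x]=\Theta_Xx$, with $\Theta_X$ linear in $X$. Put $Q_X(v)=\operatorname{Var}(\ip v{Xy}\mid y(t))$. By (B), this is a positive definite quadratic form in each of $X$ and $v$ when the other is nonzero. We have
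$$L_X(x,v)=\vp(x)\sqrt{Q_X(v)}\;\Phi\bigg(\frac{\ip v{\Theta_Xx}}{\sqrt{Q_X(v)}}\bigg).$$

\emph{Step 2: the forms $Q_X$ are proportional.} Setting $x=0$ shows that the functions $\sqrt{Q_X}$ span a finite-dimensional space. On the other hand, the square roots of pairwise non-proportional positive definite forms $Q_1,\dots,Q_k$ are linearly independent. To see this for $k\ge2$, normalize $Q_i(v_0)=1$ and choose $v_1$ so that the $Q_i(v_1)$ are distinct. The monic quadratics $Q_i(sv_0+v_1)$ then have distinct simple roots in the upper half plane. Analytic continuation around one root changes the sign of exactly one square root.

So the class of $Q_X$ modulo scalars takes finitely many values. It is continuous on the set of nonzero tangent vectors, which is connected because $n\ge2$. Hence $Q_X(v)=g(X,X)\ip{Dv}v$ for a constant $D$ and a Riemannian metric $g$.

\emph{Step 3: $\Theta=0$.} Suppose that $\ell(X)=\ip v{\Theta_Xx}/|D^{1/2}v|$ is a nonzero linear form on some $T_tN$, for some $x$ and $v$. Since $n\ge2$, its values on the unit sphere fill an interval. For unit $X$,
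$$\frac{d^2}{ds^2}\,\frac{L_X(sx,v)}{\vp(sx)}=\sqrt{2/\pi}\;|D^{1/2}v|\;\ell(X)^2\,e^{-\ell(X)^2s^2/2}.$$
These functions of $s$ are linearly independent for distinct positive values of $\ell(X)$. This is a contradiction. So $\Theta=0$, and $y$ is standard.

\emph{Step 4: polarization.} The exterior derivative of $\E[y_a\,dy_b]=0$ gives $\E[dy_a\wedge dy_b]=0$. So $\E[Xy_a\,X'y_b]$ is symmetric in $X$ and $X'$, and hence also in $a$ and $b$. Polarizing $Q_X(v)$ in both variables gives \eqref{eq:sep}.
\end{proof}

\begin{remark}\label{rem:n1}
For $n=1$, condition (i) is equivalent to condition (ii) restricted to positively oriented unit vectors. Indeed, Steps 1 and 2 apply to the connected set of positively oriented vectors. The argument of Step 3 shows that each $\ell$ takes finitely many values along $N$, so $\Theta$ is constant on the positive unit vectors. The converse follows from \eqref{eq:rice}. Here $\Theta$ need not vanish, as stationary processes show.
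\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:rot}(c)]
Take independent stationary components on $N=\R^K$ that induce the metrics $|dt|^2+dt_a^2$. Then $Q_X(v)=\sum_a\lambda_av_a^2$ with $\lambda_a=|X|^2+X_a^2$. As $X$ varies, $\lambda$ covers a neighborhood of $(1,\dots,1)$.

Suppose that a finite formula holds. Apply \eqref{eq:rice} to segments, and pass to small flat discs in the target. We find that the $\Gamma$-averages of the functions $(\sum_a\lambda_a\eta_a^2)^{1/2}$ on $S^{K-1}$ lie in one finite-dimensional space. Differentiating in $\lambda$ at $(1,\dots,1)$ shows that this space contains the averages of all monomials in $\eta_1^2,\dots,\eta_K^2$. By the Stone--Weierstrass theorem, it contains the average of every continuous function that is invariant under sign changes of the coordinates.

The orbits of $\Gamma$ are closed submanifolds of lower dimension in the connected sphere. Choose $\eta^{(1)},\eta^{(2)},\dots$ so that $\eta^{(k)}$ lies outside the nowhere dense set $O_k$ formed by all sign changes of the earlier orbits. For $k\ge2$, the average of $\operatorname{dist}(\cdot,O_k)$ is positive at $\eta^{(k)}$ and zero at all earlier points. These averages are linearly independent, which is a contradiction.
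\end{proof}

\section{An application}\label{sec:app}

Consider a centered, jointly isotropic Gaussian field on the unit sphere $S^2$, satisfying (A) and (B), with matrix-valued angular power spectrum $C_\ell$. The temperature and $E$ mode of the cosmic microwave background are usually modeled in this way. In general the $C_\ell$ cannot be diagonalized together, so no linear change makes the components independent. But condition (ii) holds by isotropy. Put
$$\Sigma_0=\sum_\ell\frac{2\ell+1}{4\pi}\,C_\ell,\qquad\Sigma_1=\sum_\ell\frac{2\ell+1}{4\pi}\,\frac{\ell(\ell+1)}2\,C_\ell ,$$
and let $y$ be the field multiplied by $\Sigma_0^{-1/2}$. Then \eqref{eq:gkf} holds with the round metric and $D=\Sigma_0^{-1/2}\Sigma_1\Sigma_0^{-1/2}$, on any observed region $M$ of positive reach.

Take $K=2$ and the non-convex target $\K=\{|x|\ge u\}$, with $u>0$. Let $k_l(\phi)$ be the support function of an ellipse $B_{D_l}$, and let $P_l=\int_0^{2\pi}k_l\,d\phi$ be its perimeter. For small $\ep$, the complement of $\K+B_\ep$ is convex with support function $k=u-\sum\ep_lk_l$. The first variation of its Gaussian measure has density $(2\pi)^{-1}e^{-(k^2+k'^2)/2}(k+k'')$. Hence, at $\ep=0$,
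$$\partial_{\ep_l}\gamma(\K+B_\ep)=\frac{uP_l}{2\pi}\,e^{-u^2/2},\qquad
\partial_{\ep_1}\partial_{\ep_2}\gamma(\K+B_\ep)=\frac{e^{-u^2/2}}{2\pi}\int_0^{2\pi}\big((u^2-1)k_1k_2+k_1'k_2'\big)\,d\phi .$$
If $D$ has eigenvalues $\lambda_1,\lambda_2$ and $B_D$ has perimeter $P$, we obtain
$$\E\,\chi\big(M\cap\{|y|\ge u\}\big)=e^{-u^2/2}\bigg[\chi(M)+\frac{uP\,\LK_1(M)}{(2\pi)^{3/2}}+\frac{\LK_2(M)}{2\pi}\Big(\frac{\lambda_1+\lambda_2}2\,u^2-\sqrt{\lambda_1\lambda_2}\Big)\bigg].$$

For a field that is not separable, take two independent, centered, unit variance stationary components on the plane, with metrics $\lambda_{a1}\,dt_1^2+\lambda_{a2}\,dt_2^2$ that are not proportional. By Theorem \ref{thm:main}, no finite formula covers all domains and targets. On the rectangle $M=[0,T_1]\times[0,T_2]$, however, Theorem \ref{thm:prod} applies with $D_l=\operatorname{diag}(\lambda_{1l},\lambda_{2l})$. For the target above, the mean Euler characteristic is
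$$e^{-u^2/2}\bigg[1+\frac{u\,(T_1P_1+T_2P_2)}{(2\pi)^{3/2}}+\frac{T_1T_2}{4\pi^2}\int_0^{2\pi}\big((u^2-1)k_1k_2+k_1'k_2'\big)\,d\phi\bigg].$$

\section{Discussion}

Two questions are left open.
\begin{itemize}
\item Theorem \ref{thm:main} classifies the fields when there is no averaging, and Theorem \ref{thm:rot} classifies the groups that work for all standard fields. We have not classified the pairs $(y,\Gamma)$. In particular, we do not know whether averaging over a non-transitive group can ever give a finite formula for a non-separable field with independent components.
\item Assumption (B) is used in both directions of Theorem \ref{thm:main}. We have not treated fields whose derivative degenerates, nor sets without positive reach.
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem[Adler and Taylor(2007)]{AT07} R.~J. Adler and J.~E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.

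\bibitem[Alesker(1999)]{Alesker99} S.~Alesker. Continuous rotation invariant valuations on convex sets. \emph{Ann. of Math.} 149:977--1005, 1999.

\bibitem[Alesker(2000)]{Alesker00} S.~Alesker. On P.~McMullen's conjecture on translation invariant valuations. \emph{Adv. Math.} 155:239--263, 2000.

\bibitem[Aza\"is and Wschebor(2009)]{AW09} J.-M. Aza\"is and M.~Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

\bibitem[Cheng and Xiao(2023)]{CX23} D.~Cheng and Y.~Xiao. The expected Euler characteristic approximation to excursion probabilities of Gaussian vector fields. arXiv:2301.06634, 2023.

\bibitem[Federer(1959)]{Federer59} H.~Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.} 93:418--491, 1959.

\bibitem[Federer(1969)]{Federer69} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.

\bibitem[Fu(2024)]{Fu24} J.~H.~G. Fu. On the Gaussian kinematic formula of R.~Adler and J.~Taylor. arXiv:2408.11233, 2024.

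\bibitem[Mathai and Quillen(1986)]{MQ86} V.~Mathai and D.~Quillen. Superconnections, Thom classes, and equivariant differential forms. \emph{Topology} 25:85--110, 1986.

\bibitem[Mathis and Stecconi(2022)]{MS22} L.~Mathis and M.~Stecconi. Expectation of a random submanifold: the zonoid section. arXiv:2210.11214, 2022.

\bibitem[Nicolaescu(2014)]{Nic16} L.~I. Nicolaescu. A stochastic Gauss--Bonnet--Chern formula. arXiv:1408.5746, 2014.

\bibitem[Panigrahi et~al.(2017)]{PTV17} S.~Panigrahi, J.~Taylor and S.~Vadlamani. Kinematic formula for heterogeneous Gaussian related fields. arXiv:1705.04643, 2017.

\bibitem[Pistolato and Stecconi(2024)]{PS24} F.~Pistolato and M.~Stecconi. Expected Lipschitz--Killing curvatures for spin random fields and other non-isotropic fields. arXiv:2406.04850, 2024.

\bibitem[Rataj and Z\"ahle(2019)]{RZ19} J.~Rataj and M.~Z\"ahle. \emph{Curvature Measures of Singular Sets}. Springer, 2019.

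\bibitem[Schneider(2014)]{Schneider14} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2014.

\bibitem[Taylor(2006)]{Taylor06} J.~E. Taylor. A Gaussian kinematic formula. \emph{Ann. Probab.} 34:122--158, 2006.

\bibitem[Taylor and Adler(2009)]{TA09} J.~E. Taylor and R.~J. Adler. Gaussian processes, kinematic formulae and Poincar\'e's limit. \emph{Ann. Probab.} 37:1459--1482, 2009.

\bibitem[Taylor and Worsley(2008)]{TW08} J.~E. Taylor and K.~J. Worsley. Random fields of multivariate test statistics, with applications to shape analysis. \emph{Ann. Statist.} 36:1--27, 2008.

\end{thebibliography}

\end{document}
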